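\documentclass[a4paper,11pt]{article}

\usepackage{theorem}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theorembodyfont{\sl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Eins}{{\mathbf 1}}
\newcommand{\Olog}{\Omega^{\log}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
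\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\it Proof.\/} }

\begin{document}
\title{Kodaira dimension of Kuga varieties over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Let $\cA$ be the coarse moduli space of complex abelian varieties of
dimension $g\ge 1$ with a polarisation of some fixed type. The
$n$-fold Kuga variety $X^n\to\cA$ parametrises such abelian varieties
together with $n$ points. Its fibre over $[A]$ is $A^n/\Aut A$, where
$\Aut A$ is the finite group of automorphisms that preserve the origin
and the polarisation. For an irreducible subvariety $Y\subset\cA$ we
write $X^n_Y$ for the reduced preimage of $Y$ in $X^n$, which is again
irreducible.

These varieties govern the fibre powers of all families of abelian
varieties: if $A\to S$ is an abelian scheme and $Y$ is the closure of
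the image of $S$ in $\cA$, then $A^n_S=A\times_S\dots\times_S A$
dominates $X^n_Y$. Among them are Kuga's fibre varieties over Shimura
varieties of Hodge type, and the powers of any family of Jacobians,
Prym varieties or Kuga--Satake varieties.

The Kodaira dimension of $X^n_Y$ is at most $\dim Y$. When $Y$ is the
whole moduli space it can be studied through Siegel modular forms, as
Ma showed in~\cite{ma}. Poon, Salvati Manni and Sankaran~\cite{pss}
determined it for $Y=\cA_g$, the moduli space of principally polarised
abelian varieties, and all $n\ge 1$. Poon~\cite{poon} studied
$(1,p)$-polarised surfaces, and Wang~\cite{wang} recently settled the
last case with $n=0$ by proving that $\kappa(\cA_6)=0$. Here we allow
$Y$ to be arbitrary, and find the exact number of factors that always
suffices.

\begin{introthm}\label{thm:kdim}
For every dimension $g$, every type of polarisation and every
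irreducible subvariety $Y\subset\cA$,
\begin{itemize}
\item $\kappa(X^n_Y)=\dim Y$ if $n\ge 11$; and
\item $\kappa(X^{10}_Y)\ge 0$.
\end{itemize}
Consequently, if $A\to S$ is any abelian scheme whose moduli map is
generically finite, then $\kappa(A^n_S)=\dim S$ for $n\ge 11$ and
$\kappa(A^{10}_S)\ge 0$.
\end{introthm}

Neither number can be lowered. For $Y=\cA_1$ the variety $X^n_Y$ is
birational to $\cM_{1,n+1}$, so it is rational for $n=9$
by~\cite{belo} and has Kodaira dimension $0$ for $n=10$ by~\cite{bf}.
Taking the product with a fixed abelian variety shows that
Theorem~\ref{thm:kdim} is sharp in every dimension. Thus the universal
elliptic curve is extremal among all families of abelian varieties.

Because the theorem makes no assumption on the base, it restricts the
abelian fibrations that a given variety can carry.

\begin{introcor}\label{cor:fibrations}
Let $X\to S$ be a morphism of smooth projective varieties whose
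generic fibre is a torsor under an abelian variety $J$ over $\CC(S)$.
Suppose that $B^k$ is an isogeny factor of $J$, with $B\neq 0$.
\begin{enumerate}[(i)]
\item If $X$ is rationally connected then $k\le 9$.
\item If $K_X$ is numerically trivial and $B$ is not isotrivial then
  $k\le 10$.
\end{enumerate}
\end{introcor}

The method of~\cite{pss} uses a compactification with canonical
singularities, a formula for its canonical class and the minimal slope
of cusp forms. For an arbitrary $Y$ we have none of these, and we work
with rational curves instead. Most of the paper is devoted to the
following statement, from which Theorem~\ref{thm:kdim} is deduced in
Section~\ref{sect:kodaira}.

\begin{introthm}\label{thm:uniruled}
The variety $X^{10}_Y$ is never uniruled.
\end{introthm}

A free rational curve on a smooth model of $X^n_Y$ gives an abelian
variety over $\CC(t)$, of some height $h$. Apart from corrections for
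the more degenerate fibres, we show in Section~\ref{sect:heights} that
it has at most $12h$ bad fibres, and in Section~\ref{sect:curves} that
it has at least $(n+2)h+2$. The second inequality is the heart of the
matter. The term $nh$ comes from the $n$ points. The further $2h$,
which makes the result sharp, comes from the vanishing cycles, by way
of a linear form of Kneser's addition theorem due to Mirandola and
Z\'emor~\cite{mz}.

That high fibre powers of a family become more positive is familiar
from the theorem of Abramovich~\cite{ab} on varieties of general type,
and from the work of Abramovich and Matsuki~\cite{am} on abelian
varieties with a theta divisor. In those results the exponent is not
explicit. For principal polarisations one may expect an absolute bound
near $12$ from two known facts: subvarieties of moduli spaces with
level structure are of log general type~\cite{zuo}, and there are
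modular forms of slope close to $12$ that do not vanish at a given
point~\cite{weis}. Facts of this kind were used in~\cite{av,bru} to
study subvarieties at high level. They do not by themselves deal with
automorphisms or with other polarisations, and they do not give the
sharp constant.

For $Y=\cA_g$ with $g\ge 2$ the thresholds in~\cite{pss} are smaller
than ours, and we do not recover them. Nor do we determine the best
bound for families whose general member is simple of given dimension
$g\ge 2$. It is always at least $5$, since $X^4_Y$ is unirational when
$Y$ is the hyperelliptic locus: it is dominated by the moduli space of
hyperelliptic curves with $4g$ marked points, which is
rational~\cite{cas}.

\section{Degenerations along a curve}\label{sect:degenerations}

Fix $Y$ and $n\ge 1$. A general point $(A;P_1,\dots,P_n)$ of $X^n_Y$
has no automorphisms, so a smooth dense open subset $U\subset X^n_Y$
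carries a polarised abelian scheme with $n$ sections. Locally on $U$
this has a period matrix $\tau\in\HH_g$, taken with respect to a
rational symplectic basis, and the sections have coordinates
$z\in M_{n\times g}(\CC)$. After shrinking $U$ we may assume that
\begin{equation}\label{eq:span}
\begin{array}{l}
\text{the $d\tau_{jk}$ span a subbundle of $\Omega_U$, and}\\
\text{the $dz_{ij}$ form a frame of the quotient.}
\end{array}
\end{equation}
We choose a smooth projective variety $Z\supset U$ such that
$D=Z\smallsetminus U$ is a divisor.

Two local choices of $(\tau,z)$ differ by an element of
$\QQ^{2gn}\rtimes\Sp(2g,\QQ)$. Hence there is a rational local system
$\MM$ of rank $n+2g$ on $U$, an extension of $H^1(A,\QQ)$ by $\QQ^n$,
and the Hodge bundle $\EE$ is a subbundle of $\MM\otimes\cO_U$. Let
$\FF\subset\MM^\vee\otimes\cO_U$ be its annihilator. Locally $\EE$ is
spanned by the columns $w_1,\dots,w_g$ of the first of the matrices
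\[
\begin{pmatrix}z\\ \tau\\ \Eins_g\end{pmatrix},
\qquad
\begin{pmatrix}\Eins_n&0&-z\\ 0&\Eins_g&-\tau\end{pmatrix},
\]
and $\FF$ by the rows of the second. We call the first $n$ rows
$\epsilon_1,\dots,\epsilon_n$. The polarisation identifies the other
$g$ rows with $w_1,\dots,w_g$, so there is an exact sequence
\[
0\longrightarrow\EE\longrightarrow\FF\longrightarrow\cO_U^n
\longrightarrow 0
\]
in which the $\epsilon_i$ map to the standard basis. The flat
connection $\nabla$ of $\MM$ defines an $\cO_U$-linear map
\[
\beta\colon\EE\otimes\FF\longrightarrow\Omega_U,\qquad
\beta(v,\phi)=\phi(\nabla v).
\]
In coordinates, $\beta(w_j,w_k)=d\tau_{jk}$ and
$\beta(w_j,\epsilon_i)=dz_{ij}$.

\begin{lemma}\label{lem:normalform}
Near a general point of any component of $D$, choose coordinates
$(t,u)$ on $Z$ with $D=\{t=0\}$. On some cover $t=s^m$, and in a
suitable flat frame of $\MM$,
\[
\tau=\frac{\log s}{2\pi i}\,N+\tau_0(s,u),\qquad z=z_0(s,u),
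\]
where $\tau_0$ and $z_0$ are holomorphic and $N$ is a constant
positive semidefinite matrix. The monodromy on the cover is the
translation of $\tau$ by $N$. If the monodromy of $H^1(A,\QQ)$ around
$D$ is unipotent we may take $m=1$.
\end{lemma}

\pf After a finite cover and an isogeny, which does not change the
rational local system, we have a principal polarisation and a level
structure. Over a general point of $D$ the cover has the form $t=s^m$,
and the classifying map extends there to a smooth toroidal
compactification of the Kuga variety~\cite[Ch.~VI.1]{fc}. In the
standard charts of that compactification, $(\tau,z)$ is the sum of a
holomorphic function and $(N,N')\log s/2\pi i$. Here $(N,N')$ lies in
the cone of~\cite[Definition~VI.1.3]{fc}: that is, $N\ge 0$ and the
rows of $N'$ vanish on the radical of $N$. So $N'=aN$ for a rational
matrix $a$, and we change the flat frame so as to replace $z$ by
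$z-a\tau$. If the monodromy around $D$ is unipotent then it is the
translation by $N/m$, so $\tau_0$ and $z_0$ are functions of $(t,u)$.
\qed

On this cover the frames $w_j$ and $\epsilon_i$ are single-valued.
They span subbundles $\tilde\EE$ and $\tilde\FF$ of Deligne's
canonical extensions of $\MM\otimes\cO$ and its dual. In particular
the Galois group $\mu_m$ acts on $\tilde\EE$ and $\tilde\FF$. By
Lemma~\ref{lem:normalform}, $\beta$ takes $\tilde\EE\otimes\tilde\FF$
to forms with logarithmic poles along $s=0$, that is, to the pullback
of $\Omega_Z(\log D)$.

From now until the end of Section~\ref{sect:curves}, $C$ is a smooth
projective curve and $f\colon C\to Z$ is a map that meets $D$
transversally, and only at points where Lemma~\ref{lem:normalform}
applies. We keep the names $\EE$, $\FF$ and $\beta$ for the pullbacks
to $f^{-1}(U)$. Let $\Sigma\subset f^{-1}(D)$ be the set of points
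around which the monodromy $T$ of $H_1(A,\ZZ)$ is nontrivial. It is
the disjoint union of
\begin{align*}
\Sigma_1&=\{\text{$T$ is unipotent and $T-1$ has rank $1$}\},\\
\Sigma_2&=\{\text{$T$ is unipotent and $T-1$ has rank at least $2$}\},\\
\Sigma_3&=\{\text{$T$ is not unipotent}\},
\end{align*}
and we put $\sigma=\#\Sigma_2+\#\Sigma_3$.

Let $\Omega=f^*\Omega_Z$, and let $\Olog$ be the bundle that agrees
with $f^*\Omega_Z(\log D)$ near $\Sigma$ and with $\Omega$ elsewhere.
By transversality the residues give an exact sequence
\begin{equation}\label{eq:residue}
0\longrightarrow\Omega\longrightarrow\Olog
\stackrel{\res}{\longrightarrow}\bigoplus_{x\in\Sigma}\CC
\longrightarrow 0.
\end{equation}

Next we extend $\EE$ and $\FF$ to $C$. At $x\in f^{-1}(D)$ the
function $t$ is a local coordinate on $C$. Over the $s$-disc, choose a
frame $v_1,\dots,v_g$ of $\tilde\EE$ consisting of eigenvectors for
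$\mu_m$. There are unique numbers $a_j\in[0,1)\cap\frac1m\ZZ$ such
that $t^{-a_j}v_j$ is invariant, and we call them the \emph{weights}
at $x$. The group $\mu_m$ acts on the central fibre of the canonical
extension through the semisimple part of the monodromy, so the
eigenvalues of $T$ are the $2g$ numbers $e^{\pm2\pi ia_j}$. Thus some
weight is nonzero exactly when $x\in\Sigma_3$. By averaging over
$\mu_m$ we obtain invariant sections $\epsilon'_i$ of $\tilde\FF$
lifting the standard basis of $\cO^n$.

\begin{definition}\label{def:lattices}
The extensions $\EE^-\subset\EE'\subset\EE^+$ of $\EE$ and
$\FF^-\subset\FF^+$ of $\FF$ to $C$ are given near $x$ as follows.
\begin{enumerate}[(i)]
\item $\EE^+$ has the frame $t^{-a_j}v_j$, and $\EE^-$ has the frame
  $t^{\lceil a_j\rceil-a_j}v_j$.
\item $\FF^\pm$ is spanned by $\EE^\pm$ and the $\epsilon'_i$.
\item $\EE'=\EE^+$ if all the weights at $x$ are less than $\frac12$,
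  and $\EE'=\EE^-$ otherwise.
\end{enumerate}
The \emph{height} is $h=\deg\EE^+$. We write $c_x$ for the sum of the
weights at $x$ and $\nu_x$ for the length of $\EE^+/\EE'$ at $x$, and
we put $\nu=\sum_x\nu_x$.
\end{definition}

Note that $\FF^\pm/\EE^\pm=\cO_C^n$ and $\deg\EE'=h-\nu$.

\begin{lemma}\label{lem:poles}
The map $\beta$ takes both $\EE^+\otimes\FF^-$ and $\EE'\otimes\FF^+$
into $\Olog$. For $x\in\Sigma_1$ there is a linear form $\ell_x$ on
the fibre of $\FF^+$ at $x$ such that
\[
\res_x\beta(v,\phi)=\ell_x(v)\ell_x(\phi).
\]
\end{lemma}

\pf Outside $\Sigma$ the functions $\tau$ and $z$ are holomorphic on
$Z$, by the last sentence of Lemma~\ref{lem:normalform}, so $\beta$
has no poles. At $x\in\Sigma$, each of the two tensor products has a
frame whose members are $t^{-a}$ times a section of
$\tilde\EE\otimes\tilde\FF$, with $a<1$. The image of such a member
under $\beta$ is a single-valued section of $\Olog$ on the punctured
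disc, of growth $O(|t|^{-a})$. It is therefore holomorphic.

At $x\in\Sigma_1$ we take $m=1$. Then
$\res_x\beta(w_j,w_k)=N_{jk}/2\pi i$ and
$\res_x\beta(w_j,\epsilon_i)=0$, and $N$ is symmetric of rank~$1$.
\qed

Let $\rho\colon C'\to C$ be a finite cover, of degree $e$, on which
all the local monodromies become unipotent. Let $\EE_{C'}$ be the
canonical extension of the Hodge bundle to $C'$, which is spanned
locally by the $v_j$. The \emph{stable height}
$h_0=\frac1e\deg\EE_{C'}$ does not depend on the cover, and comparing
frames gives
\begin{equation}\label{eq:height}
h=h_0+\sum_{x\in\Sigma_3}c_x.
\end{equation}
Let $\Omega_0\subset\Olog$ be the subbundle that is spanned over
$f^{-1}(U)$ by the $d\tau_{jk}$.

\begin{lemma}\label{lem:nef}
The bundles $\EE^+$ and $\Omega_0$ are nef, and
$\deg(\Olog/\Omega_0)\ge nh$.
\end{lemma}

\pf By the semipositivity theorem of Griffiths and Fujita, $\EE_{C'}$
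is nef. There are generically surjective maps
$\EE_{C'}\to\rho^*\EE^+$ and
$\beta\colon\Sym^2\EE_{C'}\to\rho^*\Omega_0$, and this proves the
first statement. By Lemma~\ref{lem:poles}, $\beta$ induces a map
\[
(\EE^+)^{\oplus n}=\EE^+\otimes(\FF^-/\EE^-)\longrightarrow
\Olog/\Omega_0 .
\]
It is generically an isomorphism by~\eqref{eq:span}, which proves the
second. \qed

\section{Heights and bad fibres}\label{sect:heights}

In this section we bound the number of bad fibres from above.

\begin{proposition}\label{prop:upper}
We have $\#\Sigma_1+\frac65\sigma+2\nu\le 12h$.
\end{proposition}

We estimate the two terms of~\eqref{eq:height} separately. For the
second we need a slight refinement of the lower bound $\frac16$ for
the age of an automorphism of an abelian variety (compare~\cite{kl}).

\begin{lemma}\label{lem:ages}
Let $a_1,\dots,a_r\in(0,1)$ be rational numbers such that the
polynomial with the $2r$ roots $e^{\pm2\pi ia_j}$ has rational
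coefficients. Then $\sum a_j\ge\frac r6$. If some $a_j$ is at least
$\frac12$, then $\sum a_j\ge\frac r6+\frac1{10}$.
\end{lemma}

\pf We may assume that all the $a_j$ have the same denominator
$m\ge2$ in lowest terms. Then the polynomial is a power of the $m$-th
cyclotomic polynomial, so the mean of the numbers $\cos2\pi a_j$ is
$\mu(m)/\varphi(m)$. This is at most $\frac16$ unless $m=6$ or $m=10$.

Since $\sin^2y\le\frac34y$ for $y\ge0$, we have
$a\ge\frac15(1-\cos2\pi a)$ for all $a\ge 0$. When $a\ge\frac12$ the
difference between the two sides is at least
$\frac12-\frac25=\frac1{10}$. Summing over $j$ proves both statements
for $m\neq6,10$.

If $m=6$ then each $a_j$ is $\frac16$ or $\frac56$. If $m=10$ then the
$a_j$ fall into pairs, with one member in $\{\frac1{10},\frac9{10}\}$
and the other in $\{\frac3{10},\frac7{10}\}$. The sum of a pair is
$\frac25$ if both members are less than $\frac12$, and at least
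$\frac45$ otherwise. Both statements follow in these cases too. \qed

For a positive definite lattice $L$, let $I(L)$ be the mean value of
$\dist(y,L)^2$ on the torus $(L\otimes\RR)/L$. Suppose we are given a
family of principally polarised abelian varieties over an open subset
of $C$, with homology lattice $\Lambda$ and symplectic form $E$. At a
point $x$ with unipotent monodromy $T$ we let $L_x$ be the lattice
$\Lambda/\ker(T-1)$ with the quadratic form $|E(y,(T-1)y)|$. It is
integral and positive definite, and in an adapted symplectic basis its
Gram matrix is the nonzero block of $N$.

The next inequality is contained in the formula of de Jong and
Shokrieh~\cite{djs} for the Faltings height. We include a short proof,
which uses theta constants in the manner of Weissauer~\cite{weis}.

\begin{lemma}\label{lem:theta}
The stable height of a principally polarised family is at least
$\sum_x I(L_x)$, where the sum is over the points with nontrivial
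unipotent monodromy.
\end{lemma}

\pf Let $g'$ be the dimension of the fibres and let $q$ be an even
positive integer. For $a,b\in(\frac1q\ZZ/\ZZ)^{g'}$ consider
\[
\theta[a,b](\tau)=\sum_{k\in\ZZ^{g'}}
\exp\pi i\big({}^t(k+a)\tau(k+a)+2\,{}^t(k+a)b\big).
\]
For a suitable even $M$ the $M$-th powers of these functions are
modular forms of weight $M/2$ for a principal congruence subgroup, and
they are permuted by $\Sp(2g',\ZZ)$: see~\cite[Ch.~V]{igusa}. Choose
the cover $C'\to C$, of degree $e$, so that it carries the
corresponding level structure. Then each $\theta[a,b]^M$ gives a
holomorphic section of the $(M/2)$-th power of the determinant of the
Hodge bundle on $C'$.

Let $x'\in C'$ lie over one of the points $x$, with ramification index
$e'$, and use an adapted symplectic basis there. The series shows that
$\theta[a,b]^M$ vanishes at $x'$ to order at least
$\frac12Me'\dist(\bar a,L_x)^2$, where $\bar a$ is the projection of
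$a$ to $(L_x\otimes\RR)/L_x$.

The theta divisor of any one smooth fibre is a closed set of measure
zero. So the proportion of these sections that vanish identically
tends to $0$ as $q\to\infty$. For each of the others, the degree of
the line bundle is at least the sum of the orders of vanishing. We
average this inequality over the nonzero sections, divide by $Me/2$
and let $q\to\infty$. The averages of $\dist(\bar a,L_x)^2$ tend to
$I(L_x)$, and the lemma follows. \qed

To pass to other polarisations we use Zarhin's trick~\cite{zarhin}.
Applied directly it costs a factor of $8$, as in~\cite[Section~8]{gg}.
We cannot afford that, so we keep track of the lattices $L_x$.

\begin{lemma}\label{lem:stable}
For any polarisation,
$h_0\ge\frac1{12}\#\Sigma_1+\frac18\#\Sigma_2$.
\end{lemma}

\pf Let $E$ be the polarisation form on $H_1(A,\QQ)$. Among the
monodromy-invariant lattices that contain $H_1(A,\ZZ)$ and on which
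$E$ is integral, choose a maximal one, $\Lambda$. The exponent $k_0$
of $\Lambda^\vee/\Lambda$ is squarefree, because if $p^2$ divided
$k_0$ then $\Lambda+\frac{k_0}p\Lambda^\vee$ would be a larger such
lattice. Let $k$ be the least common multiple of $2$ and $k_0$. By the
four squares theorem there is a matrix $Q\in M_{4\times 4}(\ZZ)$ with
${}^tQQ=(k-1)\Eins_4$. Put
\[
\Lambda'=\Lambda^8+\{(y,Qy)\mid y\in(\Lambda^\vee)^4\}.
\]
The form $E^{\oplus8}$ is integral on $\Lambda'$, since
$k\Lambda^\vee\subset\Lambda$. It is unimodular, since
$[\Lambda':\Lambda^8]=[\Lambda^\vee:\Lambda]^4$. As $\Lambda'$ is
monodromy-invariant, it defines a principally polarised family
isogenous to the eighth power of the given one, of stable height
$8h_0$. By Lemma~\ref{lem:theta} it is enough to show, for this
family, that $I(L_x)\ge\frac23$ if $x\in\Sigma_1$ and $I(L_x)\ge1$ if
$x\in\Sigma_2$.

Comparing the Voronoi cell with a ball of the same volume gives, for a
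lattice of even rank $r$,
\begin{equation}\label{eq:ball}
I(L)\ge\frac r{r+2}\cdot\frac{((r/2)!)^{2/r}}{\pi}\cdot(\det L)^{1/r}.
\end{equation}
The coefficient of $(\det L)^{1/r}$ increases with $r$. It exceeds
$\frac12$ for $r=8$ and exceeds $1$ for $r=16$. If $x\in\Sigma_2$ then
$L_x$ is integral of rank at least $16$, so this case is settled.

Suppose that $x\in\Sigma_1$. Let $v\in\Lambda$ be a primitive vector
spanning the image of $T-1$ over $\QQ$, and put $l(y)=E(y,v)$. Then
$l(\Lambda^\vee)=\ZZ$ and $l(\Lambda)=d\ZZ$ for a divisor $d$ of $k$.
Since $T$ preserves $\Lambda$, we have $(T-1)y=\pm\frac\delta d\,l(y)v$
for a positive integer $\delta$. Applying $l$ to each of the eight
coordinates identifies $L_x$ with
\[
d\ZZ^8+\{(y,Qy)\mid y\in\ZZ^4\},
\]
the quadratic form being $\delta/d$ times the standard one. This
sublattice has index $d^4$ in $\ZZ^8$, so $\det L_x=\delta^8$. If
$\delta\ge2$ then $I(L_x)>1$ by~\eqref{eq:ball}. If $\delta=1$ then
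$L_x$ is unimodular and contains vectors of norms $d$ and $k/d$. One
of these numbers is odd, because $k$ is squarefree. The only odd
positive definite unimodular lattice of rank $8$ is $\ZZ^8$, and
$I(\ZZ^8)=\frac8{12}$. \qed

\noindent{\it Proof of Proposition~\ref{prop:upper}.\/} Apply
Lemma~\ref{lem:ages} to the nonzero weights at $x\in\Sigma_3$. If they
are all less than $\frac12$ then $\nu_x=0$ and $12c_x\ge2$. Otherwise
there are $\nu_x$ of them and $12c_x\ge2\nu_x+\frac65$. In both cases
$12c_x\ge\frac65+2\nu_x$. Now~\eqref{eq:height} and
Lemma~\ref{lem:stable} give
\[
12h\ge\#\Sigma_1+\tfrac32\#\Sigma_2+\tfrac65\#\Sigma_3+2\nu,
\]
which implies the proposition. \qed

\section{Rational curves}\label{sect:curves}

We now bound the number of bad fibres from below, when $C$ is a free
rational curve. We begin with some linear algebra.

For a finite set $\Gamma$ we regard $\CC^\Gamma$ as an algebra of
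functions. If $V,W\subset\CC^\Gamma$ are subspaces, we write $VW$ for
the span of the products, and $\St(V)$ for the subalgebra of functions
$\psi$ with $\psi V\subset V$. The analogue of Kneser's theorem proved
in~\cite[Theorem~3.3]{mz} says that, for nonzero $V$ and $W$,
\begin{equation}\label{eq:kneser}
\dim VW\ge\dim V+\dim W-\dim\St(VW).
\end{equation}

\begin{lemma}\label{lem:products}
Let $\xi\in\CC^\Gamma$ be an injective function, let
$V\subset\CC^\Gamma$ be a subspace and put $W=V+\xi V$. Then there is
a subset $R\subset\Gamma$ such that
\[
\dim VW\ge 2\dim\big(V|_{\Gamma\smallsetminus R}\big)+\#R .
\]
\end{lemma}

\pf We may discard the points at which every element of $V$ vanishes,
and assume that some points remain. Being a unital subalgebra,
$\St(VW)$ consists of the functions that are constant on the blocks of
some partition of $\Gamma$. Writing $V_B$ and $W_B$ for the
restrictions to a block $B$, we have $VW=\bigoplus_B V_BW_B$, and
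$\St(V_BW_B)\subset\CC^B$ consists of the constants.

Let $R$ be the union of the blocks with one element. Each of these
contributes $1$ to $\dim VW$. On any other block $\xi$ is not
constant, so it does not stabilise $V_BW_B$, and hence it does not
stabilise $V_B$. Therefore $\dim W_B\ge\dim V_B+1$,
and~\eqref{eq:kneser} gives $\dim V_BW_B\ge2\dim V_B$. Finally,
$V|_{\Gamma\smallsetminus R}$ embeds in the direct sum of these $V_B$.
\qed

\begin{proposition}\label{prop:lower}
Suppose that $n\ge2$, that $C=\PP^1$, and that $f$ is nonconstant with
$f^*T_Z$ nef. Then
\[
(n+2)h+2\le\#\Sigma_1+\Big(1+\frac2n\Big)\sigma+2\nu .
\]
\end{proposition}

\pf The nef bundle $f^*T_Z$ contains $T_{\PP^1}=\cO(2)$, so
$\deg\Omega\le-2$ and $H^0(\Omega(-1))=0$. By~\eqref{eq:residue} and
Lemma~\ref{lem:nef},
\begin{equation}\label{eq:first}
h^0(\Omega_0(-1))=\deg\Omega_0\le\#\Sigma_1+\sigma-2-nh .
\end{equation}
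We shall produce many sections of $\Omega_0(-1)$.

Choose a coordinate $\xi$ on $\PP^1$ whose pole $\infty$ is not in
$\Sigma$, and identify $\cO(-1)$ with $\cO(-\infty)$. Put
$H=H^0(\EE'(-1))$. By Riemann--Roch,
\begin{equation}\label{eq:rr}
\dim H\ge\deg\EE'=h-\nu .
\end{equation}
The forms $\ell_x$ of Lemma~\ref{lem:poles} define a map
$\ell\colon H^0(\EE')\to\CC^{\Sigma_1}$. Let $V=\ell(H)$ and
$W=V+\xi V$. Since $H+\xi H\subset H^0(\EE')$, the image of $\ell$
contains $W$. For $v\in H$ and $v'\in H^0(\EE')$, the section
$\beta(v,v')$ lies in $H^0(\Omega_0(-1))$, and its residues on
$\Sigma_1$ are given by the product $\ell(v)\ell(v')$. Hence
$h^0(\Omega_0(-1))\ge\dim VW$. Take $R\subset\Sigma_1$ as in
Lemma~\ref{lem:products} and put
\[
H_0=\{v\in H\mid\ell_x(v)=0\text{ for all }
x\in\Sigma_1\smallsetminus R\}.
\]
We obtain
\begin{equation}\label{eq:second}
h^0(\Omega_0(-1))\ge2\dim H-2\dim H_0+\#R .
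\end{equation}

To bound $\dim H_0$ we use the $n$ points a second time. As $\EE^+$ is
nef, $H^1(\EE^+)=0$, so the standard basis of $\FF^+/\EE^+=\cO^n$
lifts to global sections $e_1,\dots,e_n$ of $\FF^+$. By
Lemma~\ref{lem:poles} there is a map
\[
H_0^{\oplus n}\longrightarrow H^0(\Olog(-1)),\qquad
(v_1,\dots,v_n)\longmapsto\sum_i\beta(v_i,e_i),
\]
and it is injective by~\eqref{eq:span}. A section in its image has
residue $\sum_i\ell_x(v_i)\ell_x(e_i)=0$ at every
$x\in\Sigma_1\smallsetminus R$. On the other hand, a section of
$\Olog(-1)$ is determined by its residues, because
$H^0(\Omega(-1))=0$. Therefore
\begin{equation}\label{eq:third}
n\dim H_0\le\#R+\sigma .
\end{equation}
Since $n\ge2$, the inequalities \eqref{eq:rr}, \eqref{eq:second}
and~\eqref{eq:third} give
\[
h^0(\Omega_0(-1))\ge2h-2\nu-\frac2n\,\sigma .
\]
Comparing this with~\eqref{eq:first} finishes the proof. \qed

Equality can occur. A general pencil of plane cubics, with one base
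point as origin and the other eight as marked points, has $n=8$,
$h=1$, $\#\Sigma_1=12$ and $\sigma=\nu=0$.
\medskip

\noindent{\it Proof of Theorem~\ref{thm:uniruled}.\/} Take $n=10$ and
suppose that $Z$ is uniruled. Then there is a nonconstant map
$f\colon\PP^1\to Z$ with $f^*T_Z$ nef. The evaluation map of the
family of its deformations is smooth. So a general deformation avoids
any given subset of codimension two, and by generic smoothness it
meets $D$ transversally: see~\cite[Section~II.3]{kollar}. Thus we may
assume that $f$ is as in Section~\ref{sect:degenerations}.
Propositions~\ref{prop:lower} and~\ref{prop:upper} now give
\[
12h+2\le\#\Sigma_1+\tfrac65\sigma+2\nu\le12h,
\]
which is absurd. \qed

\section{Kodaira dimension}\label{sect:kodaira}

The remaining steps use standard results of the minimal model
programme. First we describe the fibres of $X^{10}_Y\to Y$.

\begin{lemma}\label{lem:fibres}
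For $[A]\in\cA$, the variety $F_A=A^{10}/\Aut A$ has terminal
singularities and torsion canonical class. Only countably many points
of $\cA$ give varieties birational to a fixed $F_A$.
\end{lemma}

\pf By Lemma~\ref{lem:ages}, a nontrivial element of $\Aut A$ has age
at least $\frac{10}6>1$ at each of its fixed points on $A^{10}$. So
the action is free in codimension one, and the first statement follows
from the Reid--Tai criterion.

A birational map between two such varieties is therefore an
isomorphism in codimension one. The fundamental group of the smooth
locus of $F_A$ is $H_1(A^{10},\ZZ)\rtimes\Aut A$, and the lattice is
its largest abelian subgroup of finite index. So the map lifts to a
birational map between the abelian varieties, and the birational class
of $F_A$ determines $A$ up to isogeny. \qed

\begin{proposition}\label{prop:nonvanishing}
We have $\kappa(X^{10}_Y)\ge0$.
\end{proposition}

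\pf If $Y$ is a point this follows from Lemma~\ref{lem:fibres}.
Otherwise let $Z\to\bar Y$ be a morphism between smooth projective
models of $X^{10}_Y$ and $Y$. By Theorem~\ref{thm:uniruled}
and~\cite{bdpp}, $K_Z$ is pseudoeffective.

The general fibre has a good minimal model of Kodaira dimension zero.
Hence $Z$ has a good minimal model $Z'$ over $\bar Y$,
by~\cite[Theorem~2.12]{hx} and the finite generation of canonical
rings~\cite{bchm}. So there is a fibration $\pi\colon Z'\to Y'$, with
$Y'$ normal, projective and birational to $Y$, such that
$K_{Z'}\sim_\QQ\pi^*P$ for a $\QQ$-Cartier divisor $P$. This divisor
is pseudoeffective.

Ambro~\cite[Theorem~0.2 and its proof]{ambro} shows that
$P\sim_\QQ K_{Y'}+\Delta$, where $(Y',\Delta)$ is klt and $\Delta$ is
$\QQ$-linearly equivalent to the sum of an effective divisor and the
moduli part of $\pi$. By~\cite[Theorem~3.3]{ambro} the moduli part is
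big, unless $Y'$ is covered by subvarieties of positive dimension over
which the general fibres of $\pi$ are isomorphic.
Lemma~\ref{lem:fibres} excludes this, so $\Delta$ is big. For a klt
pair with big boundary, a pseudoeffective $K_{Y'}+\Delta$ has an
effective multiple~\cite[Theorem~D]{bchm}. Therefore
$\kappa(Z)=\kappa(Z')\ge0$. \qed

\noindent{\it Proof of Theorem~\ref{thm:kdim}.\/} For $n\ge11$
consider the map $X^n_Y\to X^{10}_Y$ that forgets the last $n-10$
points. Its general fibre is the abelian variety $A^{n-10}$, and its
variation is $\dim Y$. Kawamata~\cite[Theorem~1.1]{kaw} proved that if
the geometric generic fibre of a fibration has a good minimal model
and the base has nonnegative Kodaira dimension, then the Kodaira
dimension of the total space is at least the variation. So
Proposition~\ref{prop:nonvanishing} gives $\kappa(X^n_Y)\ge\dim Y$.
The opposite inequality holds because the fibres of $X^n_Y\to Y$ are
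quotients of abelian varieties.

If $A\to S$ has generically finite moduli map, with image dense in
$Y$, then $A^n_S\to X^n_Y$ is dominant and generically finite. Hence
$\kappa(X^n_Y)\le\kappa(A^n_S)\le\dim S$, which gives the last
statement. \qed

\noindent{\it Proof of Corollary~\ref{cor:fibrations}.\/} A zero-cycle
of positive degree on the generic fibre gives a surjection from that
fibre to $J$, and hence to $B^n$ for every $n\le k$. Choose a
polarisation on $B$ and let $Y$ be the closure of the image of its
moduli map. Then $X$ dominates $X^n_Y$ for every $n\le k$.

If $X$ is rationally connected and $k\ge10$ then $X^{10}_Y$ is
rationally connected of positive dimension, contrary to
Theorem~\ref{thm:uniruled}. This proves~(i).

If $B$ is not isotrivial and $k\ge11$ then $\kappa(X^{11}_Y)>0$.
Pulling back two independent pluricanonical forms of the same degree,
we obtain two holomorphic tensors on $X$ whose ratio is a nonconstant
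rational function. When $K_X$ is numerically trivial this is
impossible, since every holomorphic tensor is then parallel for a
Ricci-flat K\"ahler metric. This proves~(ii). \qed

\end{document}
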